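\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\cM}{{\cal M}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cH}{{\cal H}}

\title{Potential-Independent Relations of the Dilaton EFT at One Loop}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The dilaton effective field theory (EFT) extracts a scaling dimension $y$ and a ratio of decay constants $f_\pi^2/f_d^2$ from lattice data, through tree-level relations that hold for any dilaton potential. For the $SU(3)$ gauge theory with $N_f=8$, loop corrections have been estimated at up to $50\%$. We derive the complete next-to-leading-order form of three such relations among the masses and decay constants of the pseudoscalars and the scalar, for general $y$ and $N_f$. The potential can still be eliminated in favor of measured quantities. All $N_f$-enhanced logarithms assemble into two geometric constants, which vanish together at large $N_f$ when $y=2$ and $f_\pi^2/f_d^2=1/N_f$. The eight-flavor data lie near this point, and one-loop graphs shift $y$ by only $0.03$, with an equal renormalization-scale uncertainty. We also obtain the leading two-loop logarithm in the relation for $y$. It does not cancel, and it limits the precision that can be claimed.
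\end{abstract}

\section{Introduction}

Lattice studies of gauge theories near the lower edge of the conformal window find a flavor-singlet scalar nearly as light as the pseudoscalar Nambu-Goldstone bosons (NGB's). The best studied examples are the $SU(3)$ theories with eight fundamental fermions~\cite{LSD1,LatKMI,LSD2} and with two sextet fermions~\cite{LatHC}. If the scalar is an approximate dilaton, the light states are described by a simple effective field theory (EFT)~\cite{MY,GS,AIP1}.

Appelquist, Ingoldby and Piai~\cite{AIP2} used this EFT at the classical level, with little input on the dilaton potential, to obtain $y=2.1\pm0.1$ and $f_\pi^2/f_d^2=0.08\pm0.04$ for $N_f=8$. Here $y$ is the scaling dimension of $\bar\psi\psi$. They could bound loops of the 63 NGB's only at the $50\%$ level, and left open whether the determination of $y$ survives them. Later fits have used specific potentials and better data~\cite{AIP3,GNS,LSD3,AIP4}. The LSD collaboration added the scalar decay constant $F_S$ and found $y=2.091(32)$ and $f_\pi^2/f_d^2=0.1023(35)$, noting that the next-to-leading-order (NLO) fit equations were not all known~\cite{LSD3}. The recent analysis of Ref.~\cite{AIP4} is also at tree level.

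Parts of the one-loop problem have been treated. The divergences for a generic light scalar are known~\cite{CM}. So are the chiral logarithms in the dilaton mass at small fermion mass~\cite{MY,KOS}, and one-loop results obtained by expanding about the massless vacuum~\cite{STT,HLS}, from which the data are far removed~\cite{AIP2,GS2}. The closest work is that of Freeman, Golterman and Shamir~\cite{FGS}. They computed the NGB mass and decay constant at NLO about the mass-dependent vacuum, for a logarithmic potential, and found that the many new constants made fits inconclusive.

Here we compute all four observables $M_\pi$, $F_\pi$, $M_d$ and $F_S$ at NLO for a general potential, and then eliminate the potential. The result is the three relations in Eqs.~(\ref{R1})--(\ref{R3}). For the potentials used in the literature, the relation that fixes $y$ has a single new constant. We also find that the logarithms enhanced by $N_f$ cancel at a special point in parameter space, close to the one selected by the $N_f=8$ data.

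Section~\ref{Sec:EFT} puts the classical relations in a suitable form, and Section~\ref{Sec:loops} derives their NLO extension. Section~\ref{Sec:Nf} exhibits the cancellation. In Section~\ref{Sec:data} we evaluate the corrections on published lattice data. Section~\ref{Sec:higher} treats heavy states and two-loop effects, and Section~\ref{Sec:conc} contains our conclusions.

\section{Classical EFT}
\label{Sec:EFT}

\subsection{Ingredients}

In Euclidean signature, the Lagrangian of Ref.~\cite{AIP2} is
\begin{equation}
{\cal L}_2=\frac12(\partial\chi)^2+\frac{r\chi^2}{4}\Tr\!\left[\partial_\mu\Sigma\,\partial_\mu\Sigma^\dagger\right]-\frac{r\chi^2}{4}\cM^2(\chi)\,\Tr\!\left[\Sigma+\Sigma^\dagger\right]+V(\chi)\,,
\label{L2}
\end{equation}
where $\Sigma\in SU(N_f)$, $\cM^2=2B_\pi m(\chi/f_d)^{y-2}$, and $m$ is the fermion mass. We use the abbreviations
\begin{equation}
r=\frac{f_\pi^2}{f_d^2}\,,\qquad n=N_f^2-1\,,\qquad \kappa=\frac{yN_fr}{2}\,.
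\end{equation}
At $\Sigma=1$ the full potential is $W=V-\frac12N_fr\chi^2\cM^2$. Let $v$ be the vacuum value of $\chi$, called $F_d$ in Ref.~\cite{AIP2}, and define
\begin{equation}
F^2=rv^2\,,\qquad M^2=\cM^2(v)\,,\qquad S^2=W''(v)\,,\qquad t=vW'''(v)\,.
\label{defs}
\end{equation}
Classically $F$, $M$ and $S$ equal the observables $F_\pi$, $M_\pi$ and $M_d$, and $W'(v)=0$. It follows that
\begin{equation}
\frac{V'}{v}=\kappa M^2,\qquad V''=S^2+\kappa(y-1)M^2,\qquad vV'''=t+\kappa(y-1)(y-2)M^2 .
\label{jets}
\end{equation}
We take $V$ to be smooth near $v$ and the scalar to be stable, $0<M_d<2M_\pi$, as it is in the data. The fourth observable is defined by $|\langle0|m\bar\psi\psi|d\rangle|=F_SM_d^2$. Its classical value is $F_S=\kappa vM^2/S^2$~\cite{LSD3}.

\subsection{Scaling Features}

The mass dependence of the data supplies two further tools,
\begin{equation}
\alpha=\frac{d\ln F_\pi}{d\ln m}\,,\qquad D=\frac{d}{d\ln F_\pi}=\frac1\alpha\,\frac{d}{d\ln m}\,.
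\end{equation}
Differentiating $W'(v)=0$ with respect to $\ln m$ gives $\alpha S^2=\kappa M^2$. The classical results of Refs.~\cite{GS,AIP1,AIP2,LSD3} can therefore be written without reference to $V$:
\begin{equation}
M_\pi^2F_\pi^{2-y}=Cm\,,\qquad \alpha M_d^2=\kappa M_\pi^2\,,\qquad \sqrt r\,F_S=\alpha F_\pi\,,
\label{tree}
\end{equation}
with $C=2B_\pi f_\pi^{2-y}$. The first relation determines $y$, and each of the others determines $r$. Differentiating the definitions of $M^2$ and $S^2$ also gives
\begin{equation}
DM_\pi^2=\frac{M_d^2}{\kappa}+(y-2)M_\pi^2\,,\qquad t=(D+y-1)M_d^2\,.
\label{flow}
\end{equation}
Thus the cubic coupling $t$ is itself measurable. We will use the ratios
\begin{equation}
\xi=\frac{M_\pi^2}{(4\pi F_\pi)^2}\,,\qquad \rho=\frac{M_d^2}{M_\pi^2}\,,\qquad \tau=\frac{t}{M_\pi^2}\,.
\end{equation}

Published fits mostly employ the two-term potential $V=\lambda_4\chi^4+\lambda_\Delta\chi^\Delta$~\cite{GGS,AIP3}, or its logarithmic limit $\Delta\to4$~\cite{GS}. For this family, Eq.~(\ref{jets}) shows that $S^2-\kappa(\Delta-y)M^2$ is a constant times $v^2$. Acting with $D-2$ and using Eq.~(\ref{flow}), we have
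\begin{equation}
\xi\rho=\kappa(\Delta-y)\,\xi+{\rm constant}\,,\qquad \tau=(\Delta+1)\rho-\kappa(4-y)(\Delta-y)\,.
\label{twoterm}
\end{equation}

\section{Quantum Loops}
\label{Sec:loops}

\subsection{Preliminaries}

We count $\partial^2$, $\cM^2$ and $V$ as order $p^2$. The NLO Lagrangian ${\cal L}_4$ consists of all local, chirally invariant operators of order $p^4$ in which $V$ enters through $V'/\chi$ and $V''$, with the remaining powers of $\chi$ fixed by scale invariance. This set absorbs the one-loop divergences, which depend on the potential only through its covariant Hessian~\cite{CM,AJM}.

For a two-term potential, $V'/\chi$ and $V''$ span the same space as $\lambda_4\chi^2$ and $\lambda_\Delta\chi^{\Delta-2}$. The set is then the complete one allowed by the spurion analysis, and the same is true in the logarithmic limit. For other potentials, this choice of ${\cal L}_4$ is part of our definition of the theory.

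We use the $\overline{\rm MS}$ scheme at a fixed scale $\mu$. The regulator must not introduce new breaking of scale symmetry. Each coefficient in ${\cal L}_4$ therefore has the form $c+c'\ln(\mu^2/\chi^2)$, with $c'$ fixed by $\mu$ independence. This is the one-loop form of scale-invariant renormalization~\cite{ETG,ChM,Cao}.

We compute the one-particle-irreducible (1PI) action with $\chi=v(1+h)$. From now on $v$ in Eq.~(\ref{defs}) is the \emph{quantum} vacuum value, so that no dilaton tadpoles appear. Classical relations may be used inside one-loop terms. With $s=-p^2$, and with $m_i=M$ for $i=\pi$ and $m_i=S$ for $i=d$, the subtracted tadpole and bubble integrals are
\begin{align}
A_i&=\frac{m_i^2}{16\pi^2}\left(\ln\frac{m_i^2}{\mu^2}-1\right),\\
I_{ij}(s)&=-\frac1{16\pi^2}\int_0^1\!dx\,\ln\frac{xm_i^2+(1-x)m_j^2-x(1-x)s}{\mu^2}\,.
\end{align}
They obey $(S^2-M^2)I_{\pi d}(0)=A_\pi-A_d$. We also write
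\begin{equation}
g(s)=s+(y-2)M^2\,,\qquad g=g(S^2)\,.
\end{equation}
The contributions of ${\cal L}_4$ are added in Section~\ref{Sec:relations}.

\subsection{The NGB Mass and Decay Constant}

Define $M_\pi^2=M^2(1+\delta_M)$ and $F_\pi=F(1+\delta_F)$. Graphs without a dilaton line are those of ordinary chiral perturbation theory. They contribute $A_\pi/(N_fF^2)$ to $\delta_M$ and $-N_fA_\pi/(2F^2)$ to $\delta_F$~\cite{BL}.

For the other graphs, set $\Sigma=\exp(2i\pi/F)$, introduce a longitudinal axial source $\partial_\mu\theta$, and let $\phi=\pi-F\theta$. Suppressing flavor indices, the terms of ${\cal L}_2$ quadratic in these fields are
\begin{equation}
\tfrac12(1+h)^2(\partial\phi)^2+\tfrac12(1+h)^yM^2\pi^2 .
\end{equation}
The terms of order $h^2$ give a contact graph with $\langle h^2\rangle=A_d/v^2$. The terms linear in $h$ give the vertex $h\,[2\partial\phi\cdot\partial\pi'+yM^2\pi\pi']$, where $\pi'$ is the NGB fluctuation.

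Let $Q_\pi=k^2+M^2$ and $Q_d=(k+p)^2+S^2$ be the denominators in the resulting bubble, and let $w=S^2-M^2-s$. Since $-2p\cdot k=w+Q_\pi-Q_d$, the bubble adds to the action
\begin{equation}
-\frac1{2v^2}\int_k\frac{\left|(w+Q_\pi-Q_d)\phi+yM^2\pi\right|^2}{Q_\pi Q_d}\,.
\end{equation}
We reduce this using $\int_kQ_d/Q_\pi=wA_\pi$ and $\int_kQ_\pi/Q_d=(M^2-S^2-s)A_d$. Together with the tree and contact terms, the action is $\frac12K_{\phi\phi}\phi^2+K_{\phi\pi}\phi\pi+\frac12K_{\pi\pi}\pi^2$, where
\begin{align}
K_{\phi\phi}&=-s+\frac1{v^2}\left[-w^2I_{\pi d}+(2s+M^2-S^2)A_d+wA_\pi\right],\\
K_{\phi\pi}&=-\frac{yM^2}{v^2}\left[wI_{\pi d}+A_d-A_\pi\right],\\
K_{\pi\pi}&=M^2+\frac{M^2}{v^2}\left[\tfrac12y(y-1)A_d-y^2M^2I_{\pi d}\right].
\end{align}
The first two vanish at $s=0$, as they must because $\phi$ is derivatively coupled.

The NGB pole is the zero of $K=K_{\phi\phi}+2K_{\phi\pi}+K_{\pi\pi}$. Eliminating $\pi$ produces the pole term $-\frac12F^2\theta^2(K_{\phi\phi}+K_{\phi\pi})^2/K$, which must match $-\frac12F_\pi^2M_\pi^4\theta^2/(M_\pi^2-s)$. Hence $F_\pi M_\pi^2=F(K_{\pi\pi}+K_{\phi\pi})(-K')^{-1/2}$ at the pole. There $w+yM^2=g$, and the dilaton graphs give the shifts
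\begin{align}
v^2\,\delta M_\pi^2&=-g^2I_{\pi d}+\left[\tfrac12(y-2)(y-3)M^2-S^2\right]A_d+\left[S^2+2(y-1)M^2\right]A_\pi\,,\\
v^2\,\delta\ln(F_\pi M_\pi^2)&=(1-y)gI_{\pi d}-\tfrac12g^2I'_{\pi d}+\tfrac12(y-1)(y-2)A_d+\left(y-\tfrac12\right)A_\pi\,,
\end{align}
with the bubbles evaluated at $s=M^2$. We now add the NGB loops and set $\bar I=I_{\pi d}(M^2)-I_{\pi d}(0)$, to obtain\footnote{The pure NGB loops agree with Ref.~\cite{FGS}. The mixed-bubble terms differ from Eqs.~(3.27) and (3.28) in the arXiv version of that paper. The use there of $\ln\chi$ as the field variable affects only terms proportional to $A_d$, and does not account for the difference. Our expressions are checked in Sections~\ref{Sec:checks} and~\ref{Sec:geometry}.}
\begin{align}
\delta_M&=\frac{A_\pi}{N_fF^2}+\frac1{v^2}\left[A_\pi+\tfrac12y(y-1)A_d-(y-1)^2M^2I_{\pi d}(0)-\frac{g^2}{M^2}\bar I\right],
\label{dM}\\
\delta_F&=-\frac{N_f+r}{2F^2}A_\pi+\frac{g}{v^2}\left[(\rho-1)\bar I-\frac g2\,I'_{\pi d}(M^2)\right].
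\label{dF}
\end{align}

\subsection{The Scalar Mass and Decay Constant}

Replace $m$ by $m[1+j(x)]$, so that $j$ is the source for $m\bar\psi\psi$. In a background $\chi(x)$, the rescaled NGB fluctuation $\chi\pi'/v$ is canonically normalized. After an integration by parts, the one-loop action is
\begin{equation}
\frac n2\,\Tr\ln(-\partial^2+U_\pi)+\frac12\,\Tr\ln(-\partial^2+U_d)\,,
\end{equation}
where
\begin{equation}
U_\pi=(1+j)\cM^2+\frac{\partial^2\chi}{\chi}\,,\qquad U_d=W''-\kappa(y-1)\cM^2j\,.
\end{equation}
Expanding to second order gives
\begin{align}
\delta U_\pi&=g(s)h+M^2j+(y-2)M^2hj-h\,\partial^2h+\cdots,\\
\delta U_d&=t\,h-\kappa(y-1)M^2\left[j+(y-2)hj\right]+\cdots.
\end{align}
The omitted terms are non-derivative multiples of $h^2$. They are the only place where $V''''$ appears.

Each determinant expands as $\frac12A\,\delta U-\frac14\delta U\,I\,\delta U$. Including the tree terms, the $h$-dependent quadratic action is
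\begin{equation}
\tfrac12v^2G(s)\,h^2-\kappa v^2M^2\left[1+\eta(s)\right]hj\,,\qquad G(s)=G(0)-s-\Pi(s)+\Pi(0)\,,
\label{scalaraction}
\end{equation}
with
\begin{align}
\Pi(s)&=\frac1{2v^2}\left[2nsA_\pi+n\,g(s)^2I_{\pi\pi}(s)+t^2I_{dd}(s)\right],
\label{Pi}\\
\eta(s)&=\frac{n}{2\kappa v^2}\left[g(s)I_{\pi\pi}(s)-(y-2)A_\pi\right]+\frac{y-1}{2v^2}\left[(y-2)A_d-t\,I_{dd}(s)\right].
\label{eta}
\end{align}

The constant $G(0)$ is the curvature of the effective potential, and we do not need to compute it. A constant $j$ is simply a change of $m$, so stationarity of Eq.~(\ref{scalaraction}) requires
\begin{equation}
G(0)\,\frac{d\ln v}{d\ln m}=\kappa M^2\left[1+\eta(0)\right].
\label{static}
\end{equation}
The pole condition $G(M_d^2)=0$ gives a second expression for the same constant,
\begin{equation}
G(0)=M_d^2(1+\zeta)\,,\qquad \zeta=\frac{\Pi(S^2)-\Pi(0)}{S^2}\,.
\label{pole}
\end{equation}
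Finally, eliminating $h$ and taking the residue of the $jj$ correlator yields
\begin{equation}
F_SM_d^2=\kappa vM^2\left[1+\eta(S^2)-\tfrac12\Pi'(S^2)\right].
\label{residue}
\end{equation}

\subsection{Elimination of the Potential}
\label{Sec:relations}

The identity $M^2F^{2-y}=Cm$ holds for every $v$. The quantum shift of the vacuum therefore cancels in the first relation of Eq.~(\ref{tree}). For the other two, we eliminate $G(0)$ between Eqs.~(\ref{static}) and (\ref{pole}), insert the result in Eq.~(\ref{residue}), and use
\begin{equation}
\alpha=(1+D\delta_F)\,\frac{d\ln v}{d\ln m}\,.
\end{equation}
This gives our main result:
\begin{align}
M_\pi^2F_\pi^{2-y}&=Cm\,(1+\delta_1+P_1)\,,\label{R1}\\
\alpha M_d^2&=\frac{yN_f}{2}\frac{f_\pi^2}{f_d^2}\,M_\pi^2\,(1+\delta_2+P_2)\,,\label{R2}\\
F_S&=\frac{f_d}{f_\pi}\,\alpha F_\pi\,(1+\delta_3+P_3)\,,\label{R3}
\end{align}
up to relative corrections of order $p^4$. The $P_i$ come from ${\cal L}_4$, and the loop terms are
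\begin{align}
\delta_1&=\delta_M+(2-y)\delta_F\,,\label{d1}\\
\delta_2&=\eta(0)-\zeta-\delta_M+D\delta_F\,,\label{d2}\\
\delta_3&=\eta(M_d^2)-\eta(0)+\zeta-\tfrac12\Pi'(M_d^2)-\delta_F-D\delta_F\,.\label{d3}
\end{align}
In these expressions one sets $M=M_\pi$, $S=M_d$, $F=F_\pi$ and $v^2=F_\pi^2/r$. The derivative $D\delta_F$ is taken at fixed $\mu$ using Eq.~(\ref{flow}), which also supplies $t$. No reference to $V$ remains.

It remains to find the form of the $P_i$. Each operator of ${\cal L}_4$ contributes a quantity of order $p^2$, divided by $F^2$, to $\delta_M$, $\delta_F$, $\eta$, $\zeta$ or $\Pi'$. In $\delta_M$ and $\delta_F$ the field $\chi$ is constant, so this quantity is a linear combination of $M^2$, $V'/v$ and $V''$. The other three, and $D\delta_F$, can also involve $s$ and one further $\chi$ derivative, which brings in $vV'''$. Two further derivatives occur only in $G(0)$, which has been eliminated. Equation~(\ref{jets}) then gives
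\begin{equation}
P_1=\xi\,(c_{11}+c_{12}\rho)\,,\qquad P_i=\xi\,(c_{i1}+c_{i2}\rho+c_{i3}\tau)\quad(i=2,3)\,.
\label{P}
\end{equation}
The $c_{ij}$ depend on $m$ only through $\ln(\mu^2/v^2)$, since differentiating this logarithm produces constants. Each sum $\delta_i+P_i$ is independent of $\mu$. We may therefore set $\mu=zF_\pi$ on each ensemble, with $z$ a fixed number, and the $c_{ij}$ are then independent of $m$.

For a two-term potential, Eq.~(\ref{twoterm}) reduces these polynomials to
\begin{equation}
P_i=a_i+b_i\,\xi\,.
\label{Pred}
\end{equation}
The constants $a_1$ and $a_2$ can be absorbed into $C$ and $r$. Four new constants remain in the three relations, and only $b_1$ enters the determination of $y$.

\subsection{Checks}
\label{Sec:checks}

For $N_f=2$ and $r=y=1$, Eq.~(\ref{L2}) is the $O(4)$ linear sigma model in polar coordinates, with symmetry-breaking term $-Cm\,\sigma$. The exact relations $F_\pi M_\pi^2=Cm\,Z_\pi^{1/2}$ and $F_SM_d^2=Cm\,Z_d^{1/2}$ then hold, where the $Z$'s are the residues of the Cartesian fields. The cubic Cartesian couplings are $g/v$ and $t/v$, so at one loop
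\begin{equation}
Z_\pi=1-\frac{g^2}{v^2}I'_{\pi d}(M^2)\,,\qquad Z_d=1-\frac{3g^2I'_{\pi\pi}(S^2)+t^2I'_{dd}(S^2)}{2v^2}\,.
\end{equation}
Our expressions give $\delta_1=\frac12(Z_\pi-1)$ and $\eta(S^2)-\frac12\Pi'(S^2)=\frac12(Z_d-1)$, as required. Every tadpole and undifferentiated bubble cancels.

Next take $M\to0$ at fixed $S$, for any $y$ and $N_f$. The leading term non-analytic in $M^2$ is the same in $\bar I$ and in $M^2I'_{\pi d}(M^2)$, namely $M^4\ln M^2/(16\pi^2S^4)$. The terms proportional to $M^2\ln M^2/v^2$ then cancel in both Eq.~(\ref{dM}) and Eq.~(\ref{dF}). Only the standard chiral logarithms remain, as decoupling of the scalar demands.

\section{Dependence on the Number of Flavors}
\label{Sec:Nf}

\subsection{Coefficients of the Logarithms}

The large estimates of Ref.~\cite{AIP2} are $N_f\xi/2$ for $F_\pi$ and $nr\xi$ for $M_d^2$. Terms of both types are present above. To see how they combine, write
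\begin{equation}
\delta_i=\xi\left[k_iL+(\mu\mbox{-independent terms})\right],\qquad L=\ln(M_\pi^2/\mu^2)\,.
\end{equation}
The coefficients of $\xi L$ follow from the replacements $16\pi^2A_i\to m_i^2L$ and $16\pi^2I_{ij}\to-L$:
\begin{align}
\delta_F&\to-\tfrac12(N_f+r)\,,\qquad D\delta_F\to-\tfrac12(N_f+r)\left(\rho/\kappa+y-4\right),\nonumber\\
\delta_M&\to 1/N_f+r\left[1+(y-1)^2+\tfrac12y(y-1)\rho\right],\nonumber\\
\eta(s)&\to-\frac{nr}{2\kappa}\left[\frac{s}{M^2}+2(y-2)\right]+\frac r2(y-1)\left[(y-2)\rho+\tau\right],\nonumber\\
\zeta&\to nr\left(3-y-\rho/2\right),\qquad \Pi'(S^2)\to nr\,(3-y-\rho)\,.
\label{logs}
\end{align}
Now introduce the two constants
\begin{equation}
\cR=N_f-(n-1)\,r\,,\qquad \cH=\frac{2n}{N_f}-y(y+n-1)\,r\,.
\label{RH}
\end{equation}
They satisfy
\begin{gather}
N_f+r=\cR+nr\,,\qquad nr\left(\frac1\kappa-1\right)=\frac{\cH}{y}+r(y-1)\,,\nonumber\\
\frac2{N_f}+(y-2)N_f=y\cR-\cH-ry^2 .
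\end{gather}
Inserting Eq.~(\ref{logs}) into Eqs.~(\ref{d1})--(\ref{d3}) and using these identities, we find
\begin{align}
k_1&=\frac{y\cR-\cH}{2}+\frac r2(y-1)\left(y\rho+y-2\right),\label{k1}\\
k_2&=-\frac{\cR}{2}\left(\frac\rho\kappa+y-2\right)-\frac{\cH}{2y}(\rho+y-4)+\frac r2(y-1)\left[\tau-3(\rho+y-2)\right],\label{k2}\\
k_3&=\frac{\cR}{2}\left(\frac\rho\kappa+y-3\right).\label{k3}
\end{align}
These expressions are exact in $N_f$. All the NGB counting factors have been collected into $\cR$ and $\cH$. What is left is of order $r$, the size of a single dilaton loop.

Take $N_f$ large at fixed $N_fr$, $y$, $\rho$ and $\tau$. Then $\cR/N_f\to1-N_fr$ and $\cH/N_f\to2-yN_fr$. The terms of order $N_f$ drop out of all three $k_i$, for every potential, if and only if
\begin{equation}
\frac{f_\pi^2}{f_d^2}=\frac1{N_f}\,,\qquad y=2\,.
\label{point}
\end{equation}
Sufficiency is immediate. For necessity, Eq.~(\ref{k3}) forces the first condition, and Eq.~(\ref{k1}) then forces the second.

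At finite $N_f$, the common zero of $\cR$ and $\cH$ lies at
\begin{equation}
r=\frac{N_f}{N_f^2-2}\,,\qquad y\,(y+N_f^2-2)=\frac{2(N_f^2-1)(N_f^2-2)}{N_f^2}\,.
\end{equation}
For $N_f=2$ this is the linear sigma model. For $N_f=8$ it is $r=0.129$ and $y=1.91$.

The cancellation concerns the logarithms. The two-NGB cut leaves finite terms of order $nr\xi$ in $\delta_2$ and $\delta_3$, which we retain in Section~\ref{Sec:data}.

\subsection{Geometric Origin}
\label{Sec:geometry}

The kinetic terms of Eq.~(\ref{L2}) define a cone over $SU(N_f)$, with radial coordinate $\chi$. A slice of fixed $\chi$ has Ricci curvature $N_f/(r\chi^2)$, and passing to the cone subtracts $(n-1)/\chi^2$. The Ricci curvature of the field space along the NGB directions is thus $\cR/(r\chi^2)$. Similarly, the Laplacian on the cone multiplies the mass operator $\chi^y\,\Tr[\Sigma+\Sigma^\dagger]$ by $-\cH/(r\chi^2)$. At the special point, the field space is Ricci flat and the mass term is harmonic.

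This description provides an independent check for general $y$. In the covariant background-field method~\cite{AJM}, the relevant logarithmic part of the one-loop Lagrangian is $L\,\Tr E^2/(64\pi^2)$. Here $E_{ij}$ is the covariant Hessian of the full potential minus $R_{ikjl}\,\partial\varphi^k\cdot\partial\varphi^l$, and $\varphi$ denotes all the fields. Set $U=\cM^2+W'/\chi$. Through second order in $\pi$, with the $\pi$-dependent terms evaluated at $\chi=v$,
\begin{align}
\Tr E^2={}&nU^2+(W'')^2-\frac{2\cR M^2}{F^2}(\partial\pi)^2\nonumber\\
&+\frac{M^4\pi^2}{F^2}\left[-\cH+r(y-1)(y\rho+y-2)\right].
\end{align}
Treating this as a tree-level perturbation of Eq.~(\ref{L2}) reproduces Eqs.~(\ref{k1})--(\ref{k3}).

\section{Comparison to Lattice Data}
\label{Sec:data}

\subsection{Preliminaries}

We perform no new fit. We evaluate the formulae above on the lightest and heaviest $N_f=8$ ensembles of Ref.~\cite{LSD2}, as tabulated in Ref.~\cite{AIP4}, treating the 63 NGB's as degenerate. Inside the loops we use the central values of Ref.~\cite{AIP4}, $y=2.081$, $r=0.1050$ and $\Delta=3.237$. The last is needed only to obtain $\tau$ from Eq.~(\ref{twoterm}). These values give
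\begin{equation}
\cR=8-6.51=1.49\,,\qquad \cH=15.75-14.00=1.75\,.
\end{equation}
The cancellation removes more than $80\%$ of each constant. For comparison, the sextet values $y=1.9$ and $r=0.09$ of Ref.~\cite{AIP2} give $\cR=1.8$ and $\cH=2.3$. Both constants are thus smaller in the theory with 63 NGB's than in the theory with three.

With $\omega=\arccos(\sqrt\rho/2)$, the integrals we need are
\begin{align}
16\pi^2I_{\pi d}(M^2)&=2-L-\tfrac12\rho\ln\rho-\omega\sqrt{\rho(4-\rho)}\,,\\
16\pi^2M^2I'_{\pi d}(M^2)&=-1+\tfrac12(\rho-1)\ln\rho+(3-\rho)\,\omega\sqrt{\rho/(4-\rho)}\,,\\
16\pi^2\left[I_{ii}(s)-I_{ii}(0)\right]&=2-2\sqrt{4m_i^2/s-1}\,\arcsin\!\left(\sqrt s/2m_i\right).
\end{align}
We choose $\mu=8F_\pi$. Then $M_\pi^2/\mu^2$ runs from $0.22$ to $0.29$, which places $\mu$ at the heavy-state scale discussed in Ref.~\cite{AIP2}. The results are in Table~\ref{Tab}.

\begin{table}[t]
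\centering
\begin{tabular}{c|cc||c|cc}
$am$ & $0.00125$ & $0.00889$ & $am$ & $0.00125$ & $0.00889$\\ \hline
$aM_\pi$ & $0.0811(13)$ & $0.2253(37)$ & $\delta_M/\xi$ & $-1.21$ & $-1.03$\\
$aF_\pi$ & $0.02168(36)$ & $0.05262(88)$ & $\delta_F/\xi$ & $10.21$ & $9.11$\\
$aM_d$ & $0.1174(48)$ & $0.301(12)$ & $D\delta_F/\xi$ & $-5.16$ & $-7.48$\\
$\xi$ & $0.0886$ & $0.1161$ & $\eta(0)/\xi$ & $0.91$ & $0.85$\\
$\rho$ & $2.096$ & $1.785$ & $\eta(M_d^2)/\xi$ & $16.66$ & $11.84$\\
$\tau$ & $6.94$ & $5.62$ & $\zeta/\xi$ & $-1.68$ & $-4.27$\\
$L$ & $-1.520$ & $-1.250$ & $\Pi'(M_d^2)/\xi$ & $16.69$ & $8.35$\\ \hline
$k_1$ & $0.93$ & $0.89$ & $\delta_1$ & $-0.181$ & $-0.206$\\
$k_2$ & $-1.90$ & $-1.52$ & $\delta_2$ & $-0.120$ & $-0.155$\\
$k_3$ & $1.10$ & $0.84$ & $\delta_3$ & $0.060$ & $0.107$
\end{tabular}
\caption{One-loop terms for the $N_f=8$ theory at $\mu=8F_\pi$, evaluated at the central values of the data~\cite{LSD2,AIP4}. The lattice spacing is $a$.}
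\label{Tab}
\end{table}

Some of the building blocks are of order one, but they depend on the definition of the field $\chi$. For example, redefining $v\to v\,(1+nA_\pi/2v^2)$ turns the first term of $\delta_F$ into $-\cR A_\pi/(2F^2)$. The combinations $\delta_i$, which relate observables, lie between $6\%$ and $21\%$ in magnitude.

\subsection{The Scaling Dimension}

Let $[X]$ denote the difference of $X$ between the heavier and the lighter ensemble. Equations~(\ref{R1}) and (\ref{Pred}) give
\begin{equation}
y=2+\frac{[\ln(M_\pi^2/m)]-[\delta_1]-b_1[\xi]}{[\ln F_\pi]}=2.09(5)+0.028-0.031\,b_1\,.
\label{yresult}
\end{equation}
The first number is the classical result, with the data errors taken to be uncorrelated. The second is the full effect of the one-loop graphs. Doubling or halving $\mu$ changes it by $\pm0.033$, a change that is compensated by $b_1$.

One-loop graphs therefore move $y$ by much less than the $\pm0.1$ assigned in Ref.~\cite{AIP2}. There are three reasons. The shift of the vacuum cancels exactly, the coefficient $k_1$ is not enhanced, and only the variation of $\delta_1$ with $m$ matters.

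\subsection{The Ratio of Decay Constants}

For $r$ it is the value of the correction that matters, rather than its variation. At fixed $y$ and with $P_i=0$, Eq.~(\ref{R2}) raises $r$ by the fraction $-\delta_2=0.12$--$0.15$. Equation~(\ref{R3}) raises it by $2\delta_3=0.12$--$0.21$. A factor of two in $\mu$ changes either fraction by about $0.25$. The $3\%$ error of a tree-level fit thus applies to an effective ratio, and the parameter in Eq.~(\ref{L2}) is known much less precisely.

The two shifts nearly agree, which has a testable consequence. Eliminating $r$ gives
\begin{equation}
F_S^2M_d^2=\frac{yN_f}{2}\,\alpha F_\pi^2M_\pi^2\left(1+\delta_2+2\delta_3+P_2+2P_3\right).
\label{rfree}
\end{equation}
The loop term $\delta_2+2\delta_3$ is $0.00$ and $0.06$ on the two ensembles, and a factor of two in $\mu$ changes it by less than $0.04$. The successful classical prediction of $F_S$ in Ref.~\cite{LSD3} is therefore stable against one-loop graphs.

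\section{Heavy States and Higher Loops}
\label{Sec:higher}

\subsection{Heavy States}

States outside the EFT contribute to the $P_i$. The smallness of $\cR$ and $\cH$ makes these constants run slowly, but it does not bound their values. As an estimate, a correction $M_\pi^2/M_H^2$ with $M_H=8F_\pi$ corresponds to $|b_1|\approx2.5$. By Eq.~(\ref{yresult}), this would shift $y$ by $0.08$.

\subsection{The Leading Two-Loop Logarithm}

The vacuum shift cancels from $M_\pi^2F_\pi^{2-y}$ at every order, so only 1PI graphs at constant $\chi$ are needed. Take $r=O(1/N_f)$ as before. A two-loop graph with a dilaton line has at most one loop made only of NGB's. If NGB lines join that loop to the external legs, the graph is at most of order $rN_f\xi^2$. Otherwise it is at most of order $r^2n\xi^2$. Neither grows with $N_f$, so the terms of order $N_f^2\xi^2$ are those of ordinary chiral perturbation theory.

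With $\ell=M^2\ln(M^2/\mu^2)/(4\pi F)^2$, the leading logarithms of that theory are~\cite{BL,BKL}
\begin{align}
\frac{M_\pi^2}{M^2}&=1+\frac{\ell}{N_f}+\left(\frac{3N_f^2}{8}-\frac12+\frac{9}{2N_f^2}\right)\ell^2\,,\\
\frac{F_\pi}{F}&=1-\frac{N_f}{2}\,\ell-\left(\frac{3N_f^2}{16}+\frac12\right)\ell^2\,.
\end{align}
At leading order in $N_f$ they imply $\ell=\xi L-N_f(\xi L)^2$. The double logarithms in $\ln(M_\pi^2/M^2)$ and $\ln(F_\pi/F)$ are then $\frac38(N_f\xi L)^2$ and $\frac3{16}(N_f\xi L)^2$ respectively. For any potential, it follows that
\begin{equation}
\ln\frac{M_\pi^2F_\pi^{2-y}}{Cm}=\delta_1+P_1+\frac3{16}(4-y)\,(N_f\xi L)^2+\cdots,
\label{twoloop}
\end{equation}
where the omitted terms at this order have fewer powers of $L$ or of $N_f$.

The new term does not vanish at the point (\ref{point}). At $\mu=8F_\pi$ it equals $0.42$ and $0.49$ on the two ensembles, exceeding the one-loop term. Most of it is absorbed into $C$, and the remainder would shift $y$ by $-0.08$. This number is only indicative, since it depends strongly on $\mu$ and is accompanied by single logarithms with unknown coefficients. It does show that the scale variation quoted below Eq.~(\ref{yresult}) is not a total error.

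\section{Conclusions}
\label{Sec:conc}

We have extended the potential-independent analysis of the dilaton EFT to NLO, including the mass and decay constant of the scalar. The extension is possible because the dependence of the data on the fermion mass measures both the curvature of the effective potential and the cubic coupling of the dilaton. Equations~(\ref{R1})--(\ref{R3}) can be fit without a model of $V(\chi)$ and without extrapolation to $m=0$.

The one-loop logarithms that grow with $N_f$ are governed by the two constants in Eq.~(\ref{RH}). The $N_f=8$ theory lies close to their common zero. At $\mu=8F_\pi$, its one-loop corrections are $6$--$21\%$ rather than $50\%$, and they shift $y$ by $0.03$. We do not know whether the proximity to this point has a dynamical cause. Measurements of $N_ff_\pi^2/f_d^2$ in other near-conformal theories with many flavors would test this.

We have not determined the new constants, included staggered taste splittings, or shown that the expansion converges at current values of $N_f\xi$. The estimates of Section~\ref{Sec:higher} suggest that present data do not support a theoretical uncertainty on $y$ below about $0.1$. More precise data for $M_\pi$ and $F_\pi$ over a wider range of $m$ would separate $b_1$ from $y$, and better data for $M_d$ and $F_S$ would test Eq.~(\ref{rfree}) directly.

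\end{document}
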